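\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}

\title{\LARGE Clique immersions in spectral expanders:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the following theorem of Wang, Yang, Yang and Yang: for every $0<\eta<1$ there is a constant $K$ such that each $(n,d,\lambda)$-graph with $d\geq K\lambda$ immerses a clique of order at least $(1-\eta)d$. This theorem answers a question of Dvo\v{r}\'ak and Yepremyan asymptotically for spectral expanders.

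The original proof combines sublinear expanders, a theorem on clique subdivisions, regular pairs and the R\"odl nibble. Ours consists of a first-moment computation and two greedy procedures, and the only result it quotes is Vizing's theorem. It also shows that the immersion can be made strong, with its branch vertices inside any prescribed set of $d+1$ vertices.
\end{abstract}

\section{Introduction}

An \emph{$H$-immersion} in a graph $G$ consists of distinct \emph{branch vertices} $\phi(v)\in V(G)$, one for each $v\in V(H)$, and of pairwise edge-disjoint paths, one from $\phi(u)$ to $\phi(v)$ for each $uv\in E(H)$. It is \emph{strong} if no branch vertex is an internal vertex of any of these paths. If, in addition, the paths are internally vertex disjoint, they form an \emph{$H$-subdivision}.

Hadwiger and Haj\'os conjectured that chromatic number $t$ forces a $K_t$-minor and a $K_t$-subdivision, respectively. The counterpart for immersions is due to Lescure and Meyniel~\cite{LM} and to Abu-Khzam and Langston~\cite{AL}.

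\begin{conjecture}[\cite{AL,LM}]\label{conj}
If $\chi(G)\geq t$, then there is a $K_t$-immersion in $G$.
\end{conjecture}

\subsection{Extremal density for clique immersions}

A natural approach to Conjecture~\ref{conj} is through the minimum degree. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{DDFMMS} showed that minimum degree $200t$ forces a $K_t$-immersion. The bound was lowered to $11t+7$ by Dvo\v{r}\'ak and Yepremyan~\cite{DY}, and then to $7t+7$ by Gauthier, Le and Wollan~\cite{GLW}. It may be that no constant factor is needed.

\begin{question}[\cite{DY}]\label{question}
Is $\delta(G)\geq t$ enough to force a $K_t$-immersion in $G$?
\end{question}

Liu, Wang and Yang~\cite{LWY} gave an asymptotically positive answer for graphs that exclude a fixed complete bipartite subgraph.

\subsection{Immersions in spectral expanders}

A $d$-regular graph on $n$ vertices with adjacency eigenvalues $d=\lambda_1\geq\dots\geq\lambda_n$ is an \emph{$(n,d,\lambda)$-graph} if $|\lambda_i|\leq\lambda$ for all $i\geq2$. Wang, Yang, Yang and Yang~\cite[Theorem~1.5]{WYYY} found a $K_{(1-5\eta)d}$-immersion in every such graph for which $d$ and $d/\lambda$ are large in terms of $\eta$. Thus Conjecture~\ref{conj} and Question~\ref{question} hold asymptotically when $\lambda=o(d)$. We reprove their theorem in the following slightly stronger form. (Their paper also contains two separate results on balanced immersions and subdivisions, which are not treated here.)

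\begin{theorem}\label{main}
For every $0<\eta<1$ there is $K>0$ with the following property. Let $G$ be an $(n,d,\lambda)$-graph with $d\geq K\lambda$, and let $T$ be any set of $d+1$ vertices of $G$. Then $G$ contains a strong immersion of a clique of order at least $(1-\eta)d$ whose branch vertices all lie in $T$.
\end{theorem}

The proof in~\cite{WYYY} distinguishes three ranges of $d$. For $d<\log^{200}n$ it invokes a theorem of Dragani\'c, Krivelevich and Nenadov~\cite{DKN} on clique subdivisions. For $\log^{200}n\leq d\leq n/C$ it builds the tree-like units of~\cite{LWY} and links them using robust sublinear expansion. For $d\geq n/C$ it partitions the graph into regular pairs and applies the R\"odl nibble.

We need none of these tools. The starting point is that it suffices to join \emph{almost all} pairs of $T$, so colliding paths can be discarded and need not be avoided. When $n/d$ is large, we join every pair by a random walk, and a single $\ell_2$-estimate shows that few walks collide, however small $d$ is compared with $n$. When $n/d$ is bounded, we repeatedly take a maximum matching.

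Several ingredients have been used before. Routing in expanders by random walks with prescribed ends goes back to Broder, Frieze and Upfal~\cite{BFU}, and random walks were used to find clique minors and subdivisions in~\cite{KS,JLMY}. The dense case of~\cite{WYYY} also joins most pairs by edges and paths of length two. The operation by which we find such paths, splitting a vertex along a matching of non-adjacent neighbours, is taken from DeVos et al.~\cite{DDFMMS}. The passage from almost all pairs to a clique is the greedy argument of Fox and Wei~\cite[Lemma~2.1]{FW}.

Section~\ref{prelim} fixes notation and proves two standard lemmas. Section~\ref{immersion} contains the proof of Theorem~\ref{main}.

\section{Preliminary}\label{prelim}

\subsection{Notation}

Graphs are finite and simple, and we assume $d\geq1$ throughout. For a vertex $x$ and a vertex set $S$ of the host graph $G$, we write $N(x)$ for the neighbourhood of $x$ and put $d(x,S):=|N(x)\cap S|$. Neighbourhoods and degrees in any other graph $M$ are written $N_M(x)$ and $d_M(x)$, and $e(M)$ is its number of edges. A walk may repeat vertices and edges, and its \emph{length} is its number of steps. We write $\one_S$ for the indicator vector of $S$, $\|\cdot\|$ for the Euclidean norm, and $[m]$ for $\{1,\dots,m\}$.

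\subsection{\texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}

Let $G$ be an $(n,d,\lambda)$-graph with adjacency matrix $A$, so that $A^k(x,y)$ counts the walks of length $k$ from $x$ to $y$. Put $p:=d/n$ and $B:=A-pJ$, where $J$ is the all-ones matrix. The symmetric matrix $B$ annihilates the constant vectors and agrees with $A$ on their orthogonal complement. Hence, for every vector $f$ and every $k\geq1$,
\begin{equation}\label{decomp}
\|Bf\|\leq\lambda\|f\|\qquad\text{and}\qquad A^k=\frac{d^k}{n}J+B^k.
\end{equation}
Note that $\lambda\geq1$, because $f^{\mathsf T}Bf=-\|f\|^2$ when $f=\one_{\{x\}}-\one_{\{y\}}$ for an edge $xy$.

\begin{lemma}\label{spectral}
Let $G$ be an $(n,d,\lambda)$-graph and $S\subseteq V(G)$. Then
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{degrees} $\sum_{x\in V(G)}\bigl|d(x,S)-p|S|\bigr|\leq\lambda n$;
\item\label{norm} $\|A^j\one_S\|\leq d^j|S|/\sqrt n+\lambda^j\sqrt{|S|}$ for all $j\geq1$;
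\item\label{walks} $|A^k(x,y)-d^k/n|\leq d\lambda^{k-2}$ for all $k\geq2$ and $x,y\in V(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in \ref{degrees} is the $\ell_1$-norm of $B\one_S$, so it is at most $\sqrt n\,\|B\one_S\|\leq\lambda n$. Part \ref{norm} follows from \eqref{decomp} and the triangle inequality. For \ref{walks}, the column $b_x$ of $B$ indexed by $x$ has $\|b_x\|^2=d-d^2/n\leq d$. Thus $|B^k(x,y)|=|b_x^{\mathsf T}B^{k-2}b_y|\leq d\lambda^{k-2}$.
\end{proof}

\subsection{Matchings}

Vizing's theorem~\cite{Viz} states that the edges of a graph of maximum degree at most $k$ can be partitioned into at most $k+1$ matchings. It implies that a nearly regular graph has a nearly perfect matching.

\begin{lemma}\label{matching}
Let $H$ be a graph on $h$ vertices and let $r>0$ be real. The number of vertices left uncovered by a maximum matching of $H$ is at most
\[\frac1r\Bigl(2h+\sum_{u\in V(H)}|d_H(u)-r|\Bigr).\]
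\end{lemma}

\begin{proof}
Put $k:=\lfloor r\rfloor$ and $\sigma:=\sum_u|d_H(u)-k|\leq h+\sum_u|d_H(u)-r|$. Deleting an edge at a vertex of degree greater than $k$ does not increase the sum defining $\sigma$. So $H$ has a spanning subgraph with maximum degree at most $k$ and degree sum at least $kh-\sigma$. By Vizing's theorem, some matching covers at least $(kh-\sigma)/(k+1)$ vertices. It leaves at most $(h+\sigma)/(k+1)\leq(h+\sigma)/r$ uncovered.
\end{proof}

\section{Immersions in \texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}\label{immersion}

We work with partial immersions on a fixed vertex set.

\begin{definition}
Let $T\subseteq V(G)$. A \emph{$T$-linkage} is a family of pairwise edge-disjoint paths, each with two distinct ends in $T$ and no internal vertex in $T$, such that no two paths join the same pair. A pair of vertices of $T$ is \emph{missing} if no path of the family joins it. The missing pairs are the edges of the \emph{missing graph}, whose vertex set is $T$.
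\end{definition}

The first two lemmas below provide a linkage with few missing pairs, and the third turns it into a clique immersion.

\begin{lemma}[Sparse case]\label{sparse}
For every $0<\eps<1$ there is $C\geq2$ with the following property. If $G$ is an $(n,d,\lambda)$-graph with $n\geq Cd$ and $d\geq C\lambda$, and $T$ is a set of $d+1$ vertices, then some $T$-linkage has at most $\eps d^2$ missing pairs.
\end{lemma}

\begin{lemma}[Dense case]\label{dense}
For every $0<\eps<1$ and $C\geq2$ there is $K\geq C$ with the following property. If $G$ is an $(n,d,\lambda)$-graph with $n\leq Cd$ and $d\geq K\lambda$, and $T$ is a set of $d+1$ vertices, then some $T$-linkage has at most $\eps d^2$ missing pairs.
\end{lemma}

\begin{lemma}[Completion]\label{complete}
Let $0<\eta<1$ and let $T$ be a set of $d+1$ vertices in a graph $G$. If some $T$-linkage has at most $\eta^2d^2/4$ missing pairs, then $G$ contains a strong immersion of a clique of order at least $(1-\eta)d$ whose branch vertices all lie in $T$.
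\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eps:=\eta^2/4$. Take $C$ from Lemma~\ref{sparse} and then $K\geq C$ from Lemma~\ref{dense}. If $d\geq K\lambda$, one of these two lemmas gives a $T$-linkage with at most $\eps d^2$ missing pairs. Now apply Lemma~\ref{complete}.
\end{proof}

\subsection{Linking pairs in sparse \texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}

Each vertex of $T$ has $d$ neighbours and $d$ partners in $T$. We assign the neighbours to the partners at random, and connect the two neighbours assigned to each pair by a random walk.

\begin{proof}[Proof of Lemma~\ref{sparse}]
Put $m:=\lceil\log_2(n/d)\rceil+3$. Since $m\sqrt{d/n}\to0$ as $n/d\to\infty$, we can choose $C=C(\eps)\geq2$ so that the hypotheses imply
\begin{equation}\label{choiceC}
m\sqrt{\frac{2d}{n}}+\frac{2\lambda}{d}\leq\frac{\eps}{24}.
\end{equation}
We have $d\geq2\lambda\geq2$. For $k\geq m$ this gives $d\lambda^{k-2}\leq2^{2-m}d^{k-1}\leq d^k/(2n)$, so by Lemma~\ref{spectral}\ref{walks},
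\begin{equation}\label{mix}
\frac{d^k}{2n}\leq A^k(x,y)\leq\frac{3d^k}{2n}\qquad\text{for all $k\geq m$ and $x,y\in V(G)$.}
\end{equation}

Make the following random choices.
\begin{enumerate}[label=({\bfseries A\arabic*})]
\item Independently for each $u\in T$, pick a uniformly random bijection $\pi_u\colon T\setminus\{u\}\to N(u)$.
\item Then, independently for each pair $\{u,v\}\subseteq T$, pick $Q_{uv}$ uniformly among the walks of length $2m$ from $\pi_u(v)$ to $\pi_v(u)$. Let $Q_{vu}$ be its reverse.
\end{enumerate}
Such walks exist by \eqref{mix}. Define the \emph{load} of an edge $e$ as
\[\mu(e):=\sum_{\{u,v\}\subseteq T}\PP[e\in Q_{uv}].\]

\begin{claim}\label{load}
The vector $\mu=(\mu(e))_{e\in E(G)}$ satisfies $\|\mu\|\leq\eps d/4$.
\end{claim}

\begin{proof}
Fix distinct $u,v\in T$ and write $Q_{uv}=x_1\dots x_{2m+1}$. By \eqref{mix}, the extended walk $ux_1\dots x_{2m+1}v$ equals any given walk with probability at most $d^{-2}\cdot2n/d^{2m}$. Hence for every edge $ab$ and every $j\in[m]$,
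\[\PP[x_j=a,\ x_{j+1}=b]\leq A^j(u,a)\,A^{2m+1-j}(b,v)\,\frac{2n}{d^{2m+2}}\leq\frac{3A^j(u,a)}{d^{j+1}},\]
where we used \eqref{mix} with $k=2m+1-j$. Every edge of $Q_{uv}$ is traversed in one of the first $m$ steps of $Q_{uv}$ or of $Q_{vu}$. So we sum this bound over $j\in[m]$, over $u\in T$, over the $d$ choices of $v$, and over both directions of $ab$. The result is
\[\mu(ab)\leq3\bigl(g(a)+g(b)\bigr),\qquad\text{where } g:=\sum_{j=1}^m d^{-j}A^j\one_T.\]
By Lemma~\ref{spectral}\ref{norm}, the bounds $|T|\leq2d$ and $\lambda\leq d/2$, and \eqref{choiceC},
\[\|g\|\leq\sqrt{2d}\,\Bigl(m\sqrt{\frac{2d}{n}}+\sum_{j\geq1}\Bigl(\frac{\lambda}{d}\Bigr)^j\Bigr)\leq\frac{\eps\sqrt{2d}}{24}.\]
Therefore
\[\|\mu\|^2\leq18\sum_{ab\in E(G)}\bigl(g(a)^2+g(b)^2\bigr)=18d\,\|g\|^2\leq\frac{\eps^2d^2}{16}.\qedhere\]
\end{proof}

Call a pair $\{u,v\}\subseteq T$ \emph{bad} if $Q_{uv}$ contains a vertex of $T$ or shares an edge with the walk of another pair, and \emph{good} otherwise.

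A walk that meets $T$ uses one of the at most $d|T|\leq 2d^2$ edges incident with $T$. By the Cauchy--Schwarz inequality, the expected number of pairs whose walk meets $T$ is at most
\[\sum_{e\cap T\neq\emptyset}\mu(e)\leq2d\,\|\mu\|.\]

Next, let $Q$ and $Q'$ be the walks of two different pairs. The two ends of $Q$ are uniformly distributed over $d^2$ possibilities, and so are those of $Q'$. As the pairs share at most one vertex, the four ends take any prescribed values with probability at most $1/(d^3(d-1))\leq2/d^4$. Given these ends, $Q$ and $Q'$ are independent, and each is uniform among the walks of length $2m$ with its own ends. Consequently, for every edge $e$,
\[\PP[e\in Q\text{ and }e\in Q']\leq2\,\PP[e\in Q]\,\PP[e\in Q'].\]
Summing over $e$, $Q$ and $Q'$, we see that the expected number of pairs whose walk shares an edge with another walk is at most $2\|\mu\|^2$.

By Claim~\ref{load}, some outcome has at most $2d\|\mu\|+2\|\mu\|^2\leq\eps d^2$ bad pairs. Fix it, and extend the walk $Q_{uv}$ of each good pair by the edges $u\pi_u(v)$ and $v\pi_v(u)$. Each added edge has exactly one end in $T$, so it lies on no unextended walk of a good pair. The added edges are also distinct, because every $\pi_u$ is injective. Thus the extended walks are pairwise edge disjoint and meet $T$ only at their ends. Shortening each of them to a path gives a $T$-linkage in which only the bad pairs are missing.
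\end{proof}

\subsection{Linking pairs in dense \texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}

We use the vertices outside $T$ one at a time, each as the midpoint of as many new paths as possible. While few edges have been wasted, the missing graph is nearly regular, and this in turn keeps the waste in the next step small.

\begin{proof}[Proof of Lemma~\ref{dense}]
Put $K:=5C\eps^{-2}\exp(C^3/\eps)$. We maintain a $T$-linkage with missing graph $M$, and a set $Y$ of unused vertices. At the start, the linkage consists of the edges of $G[T]$, and $Y=V(G)\setminus T$. While $|Y|>\eps d$, perform the following step.
\begin{enumerate}[label=({\bfseries B\arabic*})]
\item\label{B1} Choose $x\in Y$ minimising $\sum_{u\in T}\bigl|d(x,N_M(u))-p\,d_M(u)\bigr|$.
\item Take a maximum matching of $H:=M[N(x)\cap T]$. For each of its edges $uv$, add the path $uxv$ to the linkage. For each uncovered vertex $u$ of $H$, declare the edge $ux$ \emph{wasted}. Remove $x$ from $Y$.
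\end{enumerate}
Each $x$ is used only once, so we always have a $T$-linkage. Let $w(u)$ be the number of wasted edges at $u\in T$, and put $w:=\sum_{u\in T}w(u)$. Between steps we have
\begin{equation}\label{invariant}
d_M(u)=d(u,Y)+w(u)\qquad\text{for all }u\in T.
\end{equation}
Indeed, both sides equal $d-d(u,T)$ at the start. A step affects only the vertices $u$ of $H$, and for these it lowers $d(u,Y)$ by one and either lowers $d_M(u)$ or raises $w(u)$ by one.

Consider one step, with $M$, $Y$ and $w$ taken at its beginning. By \eqref{invariant} and Lemma~\ref{spectral}\ref{degrees} with $S=Y$,
\begin{equation}\label{Mregular}
\sum_{u\in T}\bigl|d_M(u)-p|Y|\bigr|\leq w+\lambda n.
\end{equation}
Now apply Lemma~\ref{spectral}\ref{degrees} with $S=N_M(u)$ for each $u\in T$, and average over $Y$. This shows that the vertex $x$ chosen in \ref{B1} satisfies
\begin{equation}\label{typical}
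\sum_{u\in T}\bigl|d(x,N_M(u))-p\,d_M(u)\bigr|\leq\frac{|T|\lambda n}{|Y|}\leq\frac{2\lambda n}{\eps}.
\end{equation}
Put $r:=p^2|Y|\geq\eps p^3n\geq\eps n/C^3$. Every vertex $u$ of $H$ has $d_H(u)=d(x,N_M(u))$, so \eqref{Mregular} and \eqref{typical} give
\[\sum_{u\in V(H)}|d_H(u)-r|\leq\frac{2\lambda n}{\eps}+p(w+\lambda n).\]
By Lemma~\ref{matching}, and since $p\leq1\leq\lambda$, the number of edges wasted in this step is at most
\[\frac1r\Bigl(2n+\frac{2\lambda n}{\eps}+w+\lambda n\Bigr)\leq\frac{C^3}{\eps n}\Bigl(w+\frac{5\lambda n}{\eps}\Bigr).\]

So each step multiplies $w+5\lambda n/\eps$ by at most $1+C^3/(\eps n)$. We start with $w=0$ and make at most $n$ steps. As $\lambda n\leq Cd^2/K$, at the end we have
\[w\leq\frac{5\lambda n}{\eps}\exp(C^3/\eps)\leq\eps d^2.\]
At that point $|Y|\leq\eps d$, and summing \eqref{invariant} over $T$ yields $2e(M)\leq d|Y|+w\leq2\eps d^2$.
\end{proof}

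\subsection{Completing the immersion}

It remains to deal with the missing pairs. Following Fox and Wei~\cite{FW}, we route them greedily through a few vertices of $T$ that are set aside.

\begin{proof}[Proof of Lemma~\ref{complete}]
Let $M$ be the missing graph, and write $P_{uv}$ for the path of the linkage joining $u$ and $v$, when there is one. Let $R$ consist of $\lceil\eta d\rceil$ vertices of largest degree in $M$, and put $S:=T\setminus R$. Then $|S|\geq(1-\eta)d$, and every $u\in S$ satisfies
\[d_M(u)\leq\frac{2e(M)}{|R|}\leq\frac{\eta d}{2}\leq\frac{|R|}{2}.\]

We take $S$ as the set of branch vertices. We keep the paths $P_{uv}$ with $u,v\in S$, and treat the edges $uv$ of $M[S]$ one by one, spending on each a path from $u$ to $R$ and a path from $v$ to $R$. Say that $z\in R$ is \emph{blocked for $u$} if $uz\in E(M)$ or if $P_{uz}$ was spent on an earlier edge of $M[S]$ at $u$. When $uv$ is treated, each vertex blocked for $u$ accounts for a different edge of $M$ at $u$, and none accounts for $uv$. So fewer than $|R|/2$ vertices are blocked for $u$, and likewise for $v$.

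Choose $z\in R$ blocked for neither, and spend $P_{uz}$ and $P_{vz}$. Their union contains a path from $u$ to $v$ with no internal vertex in $S$. No path of the linkage is used twice, so we end with a strong $K_{|S|}$-immersion.
\end{proof}

\end{document}
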